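\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath,booktabs}

\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ZD}{\mathbb{Z}_D}
\newcommand{\act}{\mathsf{act}}
\newcommand{\park}{\mathsf{park}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\dead}{\mathsf{dead}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\won}{\mathsf{won}}
\newcommand{\halt}{\mathsf{stop}}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\interior}{int}

\begin{document}
\title{B\"uchi Games with a Weak Adversary Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a game with a weak adversary, a controller wants to ensure that a good run
remains possible, whatever a partially informed opponent does. When Chatterjee
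and Doyen introduced these games, they solved them for parity objectives,
provided that the controller knows less than her opponent. For a controller
with perfect observation, they obtained decidability for reachability and for
safety. Does this extend to parity objectives? We show that it does not: the
problem is undecidable for B\"uchi and co-B\"uchi objectives, even if the
opponent is blind. We also locate the border exactly. An $\omega$-regular
objective leads to a decidable problem if, and only if, it is the union of a
reachability and a safety objective. The proof uses declarations and
challenges that resemble those of alternating good-for-MDP automata.
It also shows that pure finite-memory control of stochastic co-B\"uchi games is
undecidable for a perfectly informed controller, although it is known to be
decidable against a perfectly informed opponent.
\end{abstract}

\section{Introduction}

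The environment of a reactive system rarely has access to all of its variables.
Chatterjee and Doyen \cite{CD14} proposed \emph{games with a weak adversary} to
account for this. A controller, Max, fixes a pure strategy. An adversary, Min,
who observes the game only partially, replies with a strategy of his own. A
third player then resolves the remaining choices in favour of Max. This
$\exists\forall\exists$ pattern describes the sequential refinement of modules.
With the third player standing in for chance, it also underlies the qualitative
analysis of stochastic games under pure strategies \cite{CD12,CD14}.

The case where Max is less informed than Min is well understood. Parity games
with a weak adversary are then 2EXPTIME-complete, and so is the qualitative
analysis of stochastic parity games under pure finite-memory strategies
\cite{CD14}. The latter problem is EXPTIME-complete when Min has perfect
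observation \cite{CDNV14}.

Much less is known when it is Max who has perfect observation. She may need
memory of non-elementary size to reach a target, and games with a weak
adversary are decidable for reachability and for safety objectives
\cite{CD12,CD14}. These results leave open whether parity games, or even
B\"uchi or co-B\"uchi games, can be solved. To our knowledge, this question has
not been answered since. We prove that \textbf{B\"uchi and co-B\"uchi games
between a perfectly informed controller and a blind adversary are undecidable}
(Theorem~\ref{thm:main}). We then transfer this to stochastic games
(Theorem~\ref{thm:stochastic}) and classify all $\omega$-regular objectives
(Theorem~\ref{thm:dichotomy}).

The usual sources of undecidability are absent from this setting. There is no
team of players with incomparable information \cite{PR79}. The winning
criterion does not mention probabilities, so it cannot express the convergence
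of infinite products, which makes probabilistic B\"uchi automata undecidable
\cite{BBG08}. And nothing is hidden from the controller, as it is in the
undecidability result of Carayol, L\"oding, and Serre for positive safety
\cite{CLS18}.

Our construction has a parallel in a different area. Hahn et al.\ \cite{Hahn22}
check a Streett condition on a Markov decision process with a small B\"uchi
game. One player has to \emph{declare}, at a time of her choosing, that she is
ready. Her opponent then issues \emph{challenges}, and he wins only if one of
them is never met; challenging forever does not help him. The game is small
because the memory resides in the strategies, which are assembled by giving
priority to the \emph{oldest} obligation. Hahn et al.\ use this to keep an
exponential amount of memory out of an automaton. We show that, against a weak
adversary, a similar protocol keeps an uncomputable amount of memory out of an
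arena. Before she declares, Max collects as many runs as she likes that Min
cannot tell apart. Every challenge uses up some of these runs and produces
others, and it is undecidable whether any initial supply lasts forever. If none
does, Min wins by always attacking the oldest runs.

The challenges themselves draw on ideas from the literature. Counting
indistinguishable runs is the abstraction of \cite{CD12,CD14}. The resulting
game resembles population control \cite{BDGGG19}, which is decidable, except
that our agents can split. Asking for a sufficient initial budget is a known
source of undecidability for lossy counter machines \cite{Mayr03}. We replace
random choices by jointly controlled lotteries \cite{AM95,CDGH15}, and we use
the encoding of correspondence problems that was developed for isolated
cut-points of probabilistic automata \cite{BMT77,BC03}.

\section{Preliminaries}

We write $\mathcal{D}(S)$ for the set of probability distributions over a
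finite set $S$, and $\supp(d)$ for the support of $d\in\mathcal{D}(S)$. The
norm $\|v\|$ of a vector is the sum of the absolute values of its entries.

\subsection{Game Arenas and Strategies}

An \emph{arena} is a tuple $\Gg=(S,s_0,A,B,T,O,\obs)$. Here $S$ is a finite set
of states with initial state $s_0$, the finite sets $A$ and $B$ contain the
actions of Max and Min, $T\colon S\times A\times B\to\mathcal{D}(S)$ is the
transition function, and $\obs\colon S\to O$ gives the observations of Min. We
call Min \emph{blind} if $|O|=1$. A \emph{run} is an infinite sequence
$s_0\,a_1b_1\,s_1\,a_2b_2\,s_2\ldots$ with $s_t\in\supp(T(s_{t-1},a_t,b_t))$
for all $t\geq1$. A \emph{finite run} is a prefix of a run that ends in a
state.

All strategies in this paper are pure. A strategy $\sigma$ of Max maps finite
runs to $A$, so Max has perfect observation. A strategy $\pi$ of Min maps
sequences $\obs(s_0)\ldots\obs(s_t)$ to $B$. For a blind Min, this is just a
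word in $B^\omega$. A strategy has \emph{finite memory} if it is computed by a
deterministic finite automaton with output.

As in \cite{CD12}, perfect observation includes the past actions. To pass to a
model where players observe states only, one records the last pair of actions
in the state. This changes neither the runs nor the strategies.

\subsection{Objectives and Winning Modes}

An \emph{objective} is a language $L\subseteq\Gamma^\omega$ over a finite set
of colours. Given a colouring $S\to\Gamma$, a run is \emph{good} if its
sequence of colours is in $L$. For a set $F$ of states, the
\emph{reachability}, \emph{safety}, \emph{B\"uchi}, and \emph{co-B\"uchi}
objectives ask to be in $F$ at least once, always, infinitely often, and from
some point on, respectively. A strategy $\sigma$ of Max wins
\begin{itemize}
\item \emph{possibly} if, for every $\pi$, some run consistent with $\sigma$
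and $\pi$ is good;
\item \emph{positively} if, for every $\pi$, the good runs have positive
probability; and
\item \emph{almost surely} if, for every $\pi$, the good runs have
probability~$1$.
\end{itemize}
Whether Max can win possibly is the three-player decision problem of
\cite{CD14} for a perfectly informed first player: the third player selects
the successors from the supports of $T$.

We use standard facts about $\omega$-regular languages \cite{PP04}. They are
recognised by deterministic parity automata, and they are closed under Boolean
operations and under topological closure and interior. Each non-empty one
contains an ultimately periodic word. The open and the closed ones are those
recognised by deterministic reachability and safety automata, respectively.

\subsection{The Infinite Correspondence Problem}

An instance of the \emph{infinite Post correspondence problem} consists of a
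finite non-empty alphabet $I$ and two morphisms $g,h$ that map the letters of
$I$ to non-empty words over a two-letter alphabet. A \emph{solution} is a word
$z\in I^\omega$ with $g(z)=h(z)$. It is undecidable whether an instance has a
solution \cite{Ruo85} (see also \cite{Fin15}).

We need a numerical form of this problem, a variant of the constructions in
\cite{BMT77,BC03}. Let $R=\{0,1\}^4$ and $r_0=(0,0,1,1)$, and define
$f\colon R\to\{0,1,2\}$ by
\[
  f(X,X',Y,Y')=1+(X-Y)(X'-Y').
\]
For stochastic $R\times R$ matrices $(M_i)_{i\in I}$ and a word
$w=i_1\ldots i_t$, let $M_w=M_{i_1}\cdots M_{i_t}$, and put
\[
  \gain(w)=\sum_{r\in R}M_w(r_0,r)f(r)-1,
  \qquad
  \theta=\inf_{w\in I^*}\gain(w).
\]

\begin{lemma}\label{lem:pcp}
From an instance $(I,g,h)$, one can compute stochastic matrices
$(M_i)_{i\in I}$ with positive rational entries such that $\theta=0$ if the
instance has a solution, and $\theta>0$ otherwise.
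\end{lemma}

\begin{proof}
Take the two letters to be the decimal digits $1$ and $3$, and write $0.v$ for
the decimal fraction with digits $v$. For $v\in\{1,3\}^+$, let $K_v$ be the
stochastic matrix over $\{0,1\}$ that moves from a bit $\beta$ to $1$ with
probability $0.v+\beta\,10^{-|v|}$. This probability lies in $[0.1,0.4]$, so
all entries of
\[
  M_i=K_{g(i)}\otimes K_{g(i)}\otimes K_{h(i)}\otimes K_{h(i)}
\]
are positive. Let $u$ be the reverse of $w$. By induction on $w$, the four bits
are independent under $M_w(r_0,\cdot)$, with expectations $x,x,y,y$, where
\[
  x=0.g(u) \quad\text{and}\quad y=0.h(u)+10^{-|h(u)|}.
\]
Hence $\gain(w)=(x-y)^2\geq0$.

If $u$ is the prefix of length $t$ of a solution, then $g(u)$ and $h(u)$ agree
on their first $t$ digits, and $|x-y|\leq10^{-t}$. A solution therefore implies
$\theta=0$.

Conversely, let $\theta=0$. The empty word has gain $1$. For non-empty $u$, the
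digits of $y$ are those of $h(u)$, with the last one raised to $2$ or $4$.
These two digits do not occur in $x$, so $x$ and $y$ first differ at a position
$p\leq|h(u)|$. The words $g(u)$ and $h(u)$ then share a prefix of length $p-1$.
As all digits are at most $4$, we also have $|x-y|\geq\frac59\,10^{-p}$. Thus
there are words $u$ for which $g(u)$ and $h(u)$ have arbitrarily long common
prefixes. By compactness, a sequence of such words, with common prefixes of
growing length, converges to some $z\in I^\omega$, and $g(z)=h(z)$. \qed
\end{proof}

\section{Declarations and Challenges against a Blind Adversary}

It is helpful to see first why safety objectives are decidable. Once $\sigma$
is fixed, a sequence of actions of Min is consistent with finitely many safe
runs, which we picture as tokens. Max knows which run she is on, so she can
move every token separately, whereas an action of Min applies to all of them.
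Additional tokens never harm Max. By Dickson's lemma, a finite search therefore
tells us whether she can keep a \emph{given} number of tokens from dying out.

A declaration changes the question. If the tokens multiply until Max declares,
then we have to find out whether \emph{some} number of tokens suffices. We will
design a challenge that first costs Max one token and then multiplies her
tokens by roughly $1+\gain(w)$, for a word $w$ chosen by Min. If $\theta>0$,
the gain on a large supply covers the cost. If $\theta=0$, Min can push the
gain on any supply below one token.

\subsection{Tokens and Cohorts}

Fix matrices as in Lemma~\ref{lem:pcp}, and let $D$ be an even common
denominator of their entries. All entries are at least $1/D$; in particular,
$D\geq16$. For $i\in I$ and $r\in R$, fix a map $\eta_{i,r}\colon\ZD\to R$ that
takes each value $r'$ exactly $D\cdot M_i(r,r')$ times.

\begin{definition}[Token Rules]\label{def:tokens}
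Let $A=\ZD$ and $B=(I\cup\{\#\})\times\ZD$, and let $P=\{\act,\park\}\cup R$ be
the set of \emph{places}. Suppose that a token plays $a\in A$ while Min plays
$(m,j)\in B$, and let $\ell=a+j \bmod D$. The token is replaced by its
\emph{children}, numbered from $0$, as follows.
\begin{center}
\upshape
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
place & $m\in I$ & $m=\#$\\
\midrule
$\act$, with $\ell$ even & one child in $\act$ & two children in $r_0$\\
$\act$, with $\ell$ odd & one child in $\park$ & no child\\
$\park$ & one child in $\park$ & one child in $r_0$\\
$r\in R$ & one child in $\eta_{m,r}(\ell)$ & $f(r)$ children in $\act$\\
\bottomrule
\end{tabular}
\end{center}
\end{definition}

A \emph{challenge} is a word over $B$ whose first components spell $u\#w\#$
with $u,w\in I^*$. We call $u\#$ its \emph{toll} and $w\#$ its \emph{test}. The
descendants of a token in $\act$ are in $r_0$ after the toll, and back in
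$\act$ after the test.

The actions of a token and its descendants are given by a \emph{policy}
$\xi\colon(B\times\{0,1\})^*\to A$. The token plays $\xi(\varepsilon)$, and
after Min has played $b$, its child number $e$ has the policy
$z\mapsto\xi((b,e)z)$. A \emph{cohort} is a finite family of tokens, each with
its own policy. A word in $B^*$ \emph{eliminates} a cohort if the cohort has no
descendants after Min has played this word.

\subsection{Construction of the B\"uchi Game}

\begin{definition}[Correspondence Problem to B\"uchi Game]\label{def:game}
The arena $\Gg$ has the actions $A$ and $B$ and a single observation. It has
the \emph{waiting} states $(\wait,\varphi,e)$, the \emph{live} states $(p,e)$,
and an absorbing state $\dead$, where $p\in P$ and $\varphi,e\in\{0,1\}$. The
initial state is $(\wait,0,0)$. On the actions $a$ and $(m,j)$, the successor
is drawn uniformly from the following states.
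\begin{itemize}
\item In $(\wait,\varphi,e)$, let $\varphi'=1-\varphi$ if $m=\#$, and
$\varphi'=\varphi$ otherwise. If $a\neq0$, the successors are
$(\wait,\varphi',0)$ and $(\wait,\varphi',1)$. If $a=0$, Max \emph{declares}:
the successor is $(\act,0)$ if $\varphi'=0$, and $(r_0,0)$ if $\varphi'=1$.
\item In $(p,e)$, the successors are the states $(p',e')$ such that child
number $e'$ of a token in $p$ exists and is in $p'$. If there is no child, the
successor is $\dead$.
\end{itemize}
A run is good if Max declares and $\dead$ is never reached.
\end{definition}

This is both the B\"uchi and the co-B\"uchi objective for the set of live
states. The arena has $41$ states, whatever the instance. The \emph{tag} $e$
has no influence on the transitions; it only lets Max tell two runs apart. The
bit $\varphi$ is the parity of the number of $\#$-s so far. It ensures that,
whenever Min completes a challenge, all live runs are in $\act$, no matter when
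Max declared on them.

Under a strategy $\sigma$, a finite run that ends in $(p,e)$ is a token in $p$.
Its live continuations are determined by the actions of Min and by the tags, so
$\sigma$ induces a policy, and these continuations are the descendants of the
token.

\begin{example}
Consider $12$ tokens in $\act$ that always divide as evenly as possible into
those that play an even action and those that play an odd one. After two
letters from $I$, nine tokens are parked and three are active. These three
divide two against one. Min now plays $\#$ and chooses $j$ so that the two die
and the third is doubled. He starts the test with $11$ tokens.

Now let $I=\{i\}$ and $g(i)=1$. If $h(i)=11$, then $i^\omega$ is a solution and
$\gain(i^t)\leq10^{-2t}$. A long test will not return the lost token. If
$h(i)=3$, then all gains are at least $(2/9)^2$, and a large cohort grows under
every challenge.
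\end{example}

\section{Correctness of the Construction}

We begin with the case that Max wins. Tokens cannot be divided, so she incurs
a rounding error in every step, and Min decides how long a test lasts. The
errors stay bounded because the matrices are positive.

\begin{lemma}\label{lem:survive}
If $\theta>0$, then there are a number $N$ and $N$ finite-memory policies such
that no word eliminates the cohort with these policies, whether its tokens all
start in $\act$ or all start in $r_0$.
\end{lemma}

\begin{proof}
Let $N=1+\lceil(2D^2+1)/\theta\rceil$. We first describe the joint behaviour of
the tokens. We maintain a list of \emph{enrolled} tokens, which initially
contains all $N$ of them. In every place, the enrolled tokens are numbered
$0,1,2,\ldots$ in the order of the list, and number $k$ plays $k\bmod D$. After
each step, every token on the list is replaced by its children. At the end of a
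test, only the first $N$ tokens remain enrolled. We show that there are always
enough tokens for this.

Suppose that a toll starts with $N$ enrolled tokens. Their number does not
change before Min plays $\#$. As $D$ is even, the numbers of active tokens with
even and with odd $\ell$ differ by at most one. The test therefore starts with
$N'\in\{N-1,N,N+1\}$ enrolled tokens in $r_0$. This also covers a cohort that
starts in $r_0$.

Let $n_t\in\Nat^R$ count the enrolled tokens after the letters $i_1\ldots i_t$
of the test. Whichever $j$ Min plays next, the number of enrolled tokens in $r$
that obtain a given value $\ell$ differs from $n_t(r)/D$ by less than $1$.
There are $16D$ pairs $(r,\ell)$, so
\[
  n_{t+1}=n_tM_{i_{t+1}}+d_t \qquad\text{with}\qquad \|d_t\|\leq16D.
\]
Consider the total error $v_t=n_t-N'M_{i_1\ldots i_t}(r_0,\cdot)$. Its entries
sum to $0$, because the number of tokens is still $N'$. Each $M_i$ is the sum
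of the matrix with all entries $1/D$, which annihilates $v_t$, and a
non-negative matrix with row sums $1-16/D$. Hence
\[
  \|v_{t+1}\|\leq(1-16/D)\,\|v_t\|+16D .
\]
As $v_0=0$, induction gives $\|v_t\|\leq D^2$ for all $t$. If Min ends the test
after $w=i_1\ldots i_t$, the number of children of enrolled tokens is thus
\[
  \sum_{r\in R}n_t(r)f(r)\ \geq\ N'(1+\gain(w))-2D^2
  \ \geq\ (N-1)(1+\theta)-2D^2\ \geq\ N .
\]
The list therefore always has between $N-1\geq1$ and $N+1$ entries.

The places of the tokens on the list depend only on the initial place and on
the actions of Min. A policy can thus store this list of places, together with
the position of its own token on the list, or the fact that the token is no
longer enrolled. It does so for both initial places, and the lemma for a single
family of policies follows by taking the union of the two cohorts, with $2N$ in
the role of $N$. All of this needs finite memory only. \qed
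\end{proof}

For the other case, we have to deal with arbitrary policies, which need not
divide the tokens evenly. The numbers $j$ are there to make any other division
useless.

\begin{lemma}\label{lem:eliminate}
If $\theta=0$, then every cohort whose tokens are in $\act$ is eliminated by
some non-empty finite sequence of challenges.
\end{lemma}

\begin{proof}
Every challenge eliminates the empty cohort. By induction, it suffices to find,
for a cohort of size $N\geq1$, a challenge that leaves at most $N-1$
descendants. The policies are fixed, so we may choose each action of Min in
view of what the tokens are about to play.

We start with the toll. As long as exactly half of the active tokens are about
to play an even action, Min plays $(i,0)$ for some $i\in I$. This halves the
number of active tokens and keeps it positive, so it cannot go on forever. When
the two parities are not equally frequent, Min plays $(\#,j)$, where
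$j\in\{0,1\}$ makes $\ell$ odd for the majority. The majority dies and the
minority is doubled. This leaves $N'\leq N-1$ tokens, all in $r_0$.

For the test, choose $w=i_1\ldots i_t$ with $N'\cdot\gain(w)<1$. Consider the
word $(i_1,j_1)\ldots(i_t,j_t)(\#,0)$, where $j_1,\ldots,j_t\in\ZD$ are drawn
uniformly and independently. Follow one of the $N'$ tokens. It has a single
descendant until the last step, and the action of this descendant in step $k$
is determined by $j_1,\ldots,j_{k-1}$. Conditioned on these, its value $\ell$
in step $k$ is uniform. Its place after $w$ is therefore distributed as
$M_w(r_0,\cdot)$, whatever its policy is. By linearity of expectation, the
expected number of descendants of the cohort after the test is
$N'(1+\gain(w))<N'+1$. This number is an integer, so it is at most $N'$ for
some choice of $j_1,\ldots,j_t$. Min plays such a choice. \qed
\end{proof}

One difficulty remains. Min does not see the declaration, and Max may declare
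at different times on different runs. New tokens can then keep arriving, and
there need not be any moment at which all tokens are gone. Min deals with this
by ignoring the newcomers until he has finished with the older tokens.

\begin{theorem}\label{thm:main}
It is undecidable whether a perfectly informed Max can win possibly against a
blind Min, both for B\"uchi and for co-B\"uchi objectives.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pcp}, it suffices to show that Max can win possibly in $\Gg$
if, and only if, $\theta>0$.

Let $\theta>0$. Number the policies of Lemma~\ref{lem:survive} from $0$ to
$N-1$, and choose $k$ with $2^k\geq N$. Max waits for $k$ steps and reads the
$k$ tags she receives as a binary number. She then declares and follows the
policy with this number, modulo $N$. Fix a word of Min. After $k+1$ steps, all
consistent runs are in $\act$ or all are in $r_0$, and each of the $N$ policies
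is used on one of them. By Lemma~\ref{lem:survive}, there are arbitrarily long
consistent finite runs that are live from step $k+1$ on. K\"onig's lemma
provides a good run.

Let $\theta=0$, and fix any strategy $\sigma$. We construct a word
$z_1z_2\ldots$ for Min, where each $z_k$ is a non-empty sequence of challenges.
The finite runs that are consistent with $\sigma$ and are live after
$z_1\ldots z_{k-1}$ form a cohort in $\act$. Let $z_k$ eliminate this cohort,
using Lemma~\ref{lem:eliminate}. If Max declares on a run during $z_k$, then
this run is in $\dead$ by the end of $z_{k+1}$. No run consistent with $\sigma$
and $z_1z_2\ldots$ is good. \qed
\end{proof}

The winning strategy in this proof has finite memory, but there is no way to
estimate how much. This contrasts with reachability objectives, for which
non-elementary but computable amounts of memory suffice \cite{CD12,CD14}.

\begin{corollary}\label{cor:memory}
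Theorem~\ref{thm:main} also holds if Max, or both players, are restricted to
finite memory. No computable function of the arena bounds the memory that Max
needs in those games that she can win with finite memory.
\end{corollary}

\begin{proof}
Restricting Max does not affect the proof above. For a finite-memory strategy
$\sigma$, the words of Min that admit a good run form an $\omega$-regular
language, which can be computed from $\sigma$. If some word is missing from
this language, then so is an ultimately periodic one, and Min needs only finite
memory to defeat $\sigma$. Moreover, we can decide whether $\sigma$ wins. With
a computable bound on the memory, we could decide whether $\theta>0$ by
enumerating strategies. \qed
\end{proof}

\subsection{Stochastic Games}

The good runs of $\Gg$ may well have probability $0$. To obtain results for the
other two winning modes, we use the live runs as a deterrent. Min may claim
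that the run is dead, and a wrong claim makes him lose for good.

The arena $\Hh$ has the live states and the state $\dead$ of $\Gg$, an
absorbing state $\won$, and three waiting states $\wait_0$, $\wait_1$, and
$\fail$. It starts in $\wait_0$. Min observes only whether the state is a
waiting state, and he has an additional action $\halt$.
\begin{itemize}
\item In a waiting state, the action of Min is ignored. If Max declares by
playing $0$, the successor is $(\act,0)$. Otherwise it is drawn uniformly from
the three waiting states.
\item In the live states and in $\dead$, the actions in $B$ work as in $\Gg$.
The action $\halt$ leads from a live state to $\won$, and from $\dead$ to
$\fail$.
\end{itemize}
We consider the safety objective of never visiting $\fail$, and the co-B\"uchi
objective of visiting it only finitely often.

\begin{theorem}\label{thm:stochastic}
For a perfectly informed Max and a Min with two observations, it is undecidable
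\begin{enumerate}
\item whether Max can win a safety objective positively, both with and without
restricting the two players to finite memory; and
\item whether Max can win a co-B\"uchi objective almost surely, when the two
players are restricted to finite memory.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that, in $\Hh$, each of these questions has a positive answer if, and
only if, $\theta>0$.

Let $\theta=0$, and fix $\sigma$. Whenever Min observes a declaration, the
finite runs that agree with $\sigma$ and with his actions and observations form
a cohort in $\act$. He plays a word that eliminates it, followed by $\halt$,
and the run enters $\fail$. If $\sigma$ has finite memory, he uses instead the
cohort with one token for each memory state of $\sigma$. He then plays the same
word every time, which takes finite memory. Now every declaration is followed
by a visit to $\fail$, and almost all runs that eventually wait forever visit
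$\fail$ infinitely often. Both objectives therefore hold with probability~$0$.

Let $\theta>0$. An \emph{attempt} starts at the beginning of the run, and
whenever the run moves from $\dead$ to $\fail$. In each attempt, Max plays the
finite-memory strategy from the proof of Theorem~\ref{thm:main}, where she
reads $\wait_e$ as the tag $e$ and $\fail$ as the tag $0$. Min then observes
$k+1$ waiting states, followed by non-waiting states until he plays $\halt$ in
one of them. So, for a given strategy $\pi$, his observations before the
attempt determine his actions up to this $\halt$. There are two cases.
\begin{itemize}
\item[(a)] He never plays $\halt$ after the declaration. Then $\fail$ is not
visited after the declaration.
\item[(b)] He first does so in step $t$ of the attempt. By
Lemma~\ref{lem:survive}, some run that obtained its tags from $\wait_0$ and
$\wait_1$ is live at this moment. This run enters $\won$, and its conditional
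probability is at least $3^{-t}$.
\end{itemize}
Applied to the first attempt, both cases show that $\fail$ is avoided with
positive probability. This proves the first claim.

If $\pi$ has finite memory, then the case and the number $t$ depend only on the
memory state of $\pi$ at the start of the attempt. So $t$ is bounded, and every
attempt is the last one with a probability that is bounded away from $0$.
Almost surely, there are finitely many attempts, each of which visits $\fail$
at most $k+1$ times. This proves the second claim. \qed
\end{proof}

\subsection{Which Objectives Are Decidable}

The objective of $\Gg$ is the \emph{intersection} of a reachability and a
safety objective. We now show that their \emph{union} is harmless. The proof
combines the two decidable cases of \cite{CD14} and uses the same counting
abstraction; we give it in full.

\begin{lemma}\label{lem:union}
Given an arena and sets $U,V\subseteq S$, it is decidable whether Max can win
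possibly for the objective of visiting $V$ or staying in $U$ forever.
\end{lemma}

\begin{proof}
By adding a bit to the states, we may assume that a run that has left $U$ never
returns to it. Consider the following \emph{counting game} with perfect
information. Its positions are the non-zero vectors $n\in\Nat^S$, and it starts
with one token in $s_0$. In each step, Max gives an action to every token, and
Min then chooses $b\in B$. A token in $s$ with the action $a$ is replaced by
one token in each state of $\supp(T(s,a,b))$. Finally, Max chooses the
observation of some token, and the tokens with other observations are removed.
She wins if some position has a token in $V$, or if all positions have a token
in $U$. The counting game is determined \cite{Martin75}.

Suppose that Max has a winning strategy $\tau$ in the counting game. For every
sequence $b_1\ldots b_t$, it determines observations $o_0\ldots o_t$ and a
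position. We define $\sigma$ by induction on $t$, in such a way that the tokens
of this position are the finite runs that are consistent with $\sigma$ and have
these actions of Min and these observations. On these runs $\sigma$ plays as
$\tau$ does, and elsewhere it plays arbitrarily. This is well defined, because
a finite run contains the actions of Min. Given $\pi$, let Min answer $\tau$
with $b_{t+1}=\pi(o_0\ldots o_t)$. All tokens of the resulting play are
consistent with $\sigma$ and $\pi$. Either one of them reaches $V$, or
K\"onig's lemma yields a run that stays in $U$. So $\sigma$ wins possibly.

Suppose instead that Min has a winning strategy in the counting game, and fix
$\sigma$. Min can simulate the counting game in the arena. The tokens are the
finite runs that agree with $\sigma$ and with what he has done and seen. Their
actions are given by $\sigma$, and he treats the observations he receives as
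the choices of Max. The actual run is always one of the tokens. It therefore
avoids $V$ and eventually leaves $U$.

It remains to solve the counting game. Max can ignore surplus tokens, so the
set $W_k$ of positions from which she can force a token into $V$ within $k$
steps is upward closed. To do so, she needs only one successful token for each
of the $|B|^k$ sequences of actions of Min. The minimal elements of $W_k$ thus
have at most $|B|^k$ tokens and can be computed. By Dickson's lemma, we
eventually find $W_k=W_{k+1}$. As the game is finitely branching, this set $W$
consists of all positions from which Max can force a token into $V$.

Now unfold the counting game into a tree. End each branch at the first position
that (i) is in $W$, or else (ii) has no token in $U$, or else (iii) is
componentwise at least as large as an earlier position on the branch. The tree
is finite by the lemmas of Dickson and K\"onig. A winning strategy of Max
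avoids the leaves of type (ii). Conversely, if she can avoid these leaves, then
she wins: at a leaf of type (i) she forces a token into $V$, and at a leaf of
type (iii) she ignores the surplus and continues from the earlier position.
\qed
\end{proof}

There is nothing in between the two cases.

\begin{theorem}\label{thm:dichotomy}
Let $L\subseteq\Gamma^\omega$ be $\omega$-regular, and consider the problem of
whether a perfectly informed Max can win possibly for $L$ in a given coloured
arena. If $L$ is the union of an open and a closed set, then this problem is
decidable. Otherwise it is undecidable, even for a blind Min.
\end{theorem}

\begin{proof}
The interior $\interior(L)$ and the set $K=L\smallsetminus\interior(L)$ are
$\omega$-regular. If $L$ is the union of an open set and a closed set $C$, then
$K=C\smallsetminus\interior(L)$ is closed. We take the product of the arena
with a deterministic reachability automaton for $\interior(L)$ and a
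deterministic safety automaton for $K$, and apply Lemma~\ref{lem:union}.

Otherwise $K$ is not closed. Fix a deterministic parity automaton for $L$.
There is a word $uv^\omega$ in the closure of $K$ that is not in $K$. We may
assume that $u$ and $uv$ lead to the same state of the automaton. The open set
$\interior(L)$ is disjoint from $K$, and hence from its closure. Thus
$uv^\omega\notin L$. Next, $u$ is a prefix of a word in $K$, and hence of a
word $uxy^\omega\in K$ such that $ux$ and $uxy$ lead to the same state.
Finally, $uxy^\omega\notin\interior(L)$, so there is an ultimately periodic
word $z$ with $uxz\notin L$. For all $k,l\geq0$, we obtain
\[
  uv^\omega\notin L,\qquad uv^kxy^\omega\in L,\qquad uv^kxy^lz\notin L .
\]

We colour $\Gg$ by taking its product with a deterministic finite transducer
that emits one colour per step. The transducer emits $u$, and then copies of
$v$ until it finds, at the end of a copy, that Max has declared. It goes on
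with $x$, and then with copies of $y$ until it finds, at the end of a copy,
that the run is in $\dead$. From then on it emits $z$. The product has the same
runs and strategies as $\Gg$, and the colours of a run form a word in $L$
exactly if the run is good in $\Gg$. The proof of Theorem~\ref{thm:main}
therefore applies. \qed
\end{proof}

\section{Discussion}

For a controller who knows less than her opponent, the methods for games with a
weak adversary extend from reachability to all parity objectives at no extra
cost \cite{CD14}. For a controller with perfect observation, they extend to the
union of a reachability and a safety objective, and to no other
$\omega$-regular objective. A single declaration is enough to cross the border.
In the B\"uchi games of Hahn et al.\ \cite{Hahn22}, it lets a player wait for
an end-component. Here it lets her wait for a supply of runs, and there is no
computable bound on how large this supply has to be.

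Our results concern pure strategies, and the construction depends on this. A
controller who randomises can send a single token both ways, and positive
winning for safety objectives is indeed decidable for randomised strategies
\cite{BGG17}. We have not determined the complexity of the decidable cases of
Theorem~\ref{thm:dichotomy}. Nor do we know whether the adversary in
Theorem~\ref{thm:stochastic}, who sees when the controller declares, can be
made blind.

\end{document}
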